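\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tw}{\mathrm{tw}^*}
\newcommand{\twl}{\mathrm{tw}^*_{\log}}
\newcommand{\twp}{\mathrm{tw}^*_{\mathrm{plog}}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\tp}{\mathrm{top}}

\title{A Simple Top-Down Proof of the Resolution Upper Bounds\\
for Weighted Incidence Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether resolution has refutations of FPT length parameterized by
incidence treewidth is an open question. Cai and Li recently proved such
bounds for $k$-DNF resolution, and for resolution with respect to two
weighted variants of incidence treewidth. They simulate a dynamic program
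in a multiset version of $k$-DNF resolution and then expand its lines
into clauses.

We give a short, self-contained proof of all four parts of their main
theorem, including the width bounds. It uses two strategies that search
for a falsified clause by walking down the tree decomposition, and one
substitution. The proof also removes the factors $k$ and $k^2$ from their
weighted length bounds, where $k$ is the maximum clause width. Moreover,
the refutation for partially log-weighted incidence treewidth is regular.
This implies their second theorem and answers one of their questions.
\end{abstract}

\paragraph*{Declaration of AI use}
The proofs and the text of this paper were produced by an AI system.

\section{Introduction}

A basic task in proof complexity is to find structural properties of a
CNF formula that guarantee a short resolution refutation. Small treewidth
of the incidence graph is a natural candidate, because satisfiability is
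fixed-parameter tractable (FPT) for this parameter~\cite{SS10}. It is not
known, however, whether resolution has refutations of FPT length for
it~\cite[Section~4.14]{Dagstuhl}. Cai and Li~\cite{CL26} recently
obtained several upper bounds in this direction. The purpose of this
paper is to prove their bounds in a simpler way.

\subsection{Related Work}

Refutations of FPT length exist for primal treewidth~\cite{RD00,AR11}
and, by a result of Imanishi~\cite{Ima17}, for incidence pathwidth. A
preprint of Cal\`i and Razgon~\cite{CR} treats one-sided incidence
treewidth, which generalizes both parameters.

Samer and Szeider~\cite{SS10CSP} and F\"urer~\cite{Fur12} split long
clauses with new variables, turning incidence treewidth $w$ into primal
treewidth $O(w)$. This gives short refutations of the new formula.

Cai and Li~\cite{CL26} refute the original formula. They introduced the
log-weighted incidence treewidth $\twl(F)$, in which a clause costs the
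logarithm of its width. They also introduced the partially log-weighted
incidence treewidth $\twp(F)$, in which each clause has unit cost along
one chosen path of the decomposition. Both are defined in
Subsection~\ref{sec:weighted}.

\subsection{Main Results}

We write $\tw(F)$ for the incidence treewidth of $F$.

\begin{theorem}\label{thm:main}
Every unsatisfiable CNF formula $F$ with $n$ variables, $m$ clauses and
maximum clause width $k\ge1$ has
\begin{enumerate}
\item[(1)] a $k$-DNF resolution refutation of length
$(n+m)2^{O(\tw(F))}$;
\item[(2)] a resolution refutation of length $(n+m)2^{O(\twl(F))}$ and
width at most $\twl(F)+k$;
\item[(3)] a resolution refutation of length $(n+m)k^{O(\tw(F))}$ and
width at most $\tw(F)+k$;
\item[(4)] a regular resolution refutation of length
$(n+m)2^{O(\twp(F))}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:regular}
Such a formula also has regular resolution refutations of length
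$(n+m)2^{O(\twl(F))}$ and, if $k\ge2$, of length $(n+m)k^{O(\tw(F))}$.
\end{corollary}

\subsection{Comparison with previous results}

Theorem~\ref{thm:main} contains Theorem~1 of~\cite{CL26}. There, the
length in (2) has an extra factor $k$, the length in (4) has an extra
factor $k^2$, and regularity in (4) is left as a
question~\cite[Section~8]{CL26}. Corollary~\ref{cor:regular} is Theorem~2
of~\cite{CL26}.

The proof of Cai and Li is the only earlier one that we know of. It sets
up two multiset proof systems, gives local derivations for five types of
nodes, and converts DNFs into clauses by two kinds of expansion. It also
needs a size bound for optimal partially log-weighted decompositions, and
a separate construction for regularity. None of these steps is needed
here. The only result that we quote is the standard conversion to nice
tree decompositions.

\section{Main Ideas and Proof Overview}

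We view a refutation as a strategy of a Prover who queries variables,
erases answers, and must end with a falsified clause. This view is
standard; see Pudl\'ak~\cite{Pud00}, Atserias and Dalmau~\cite{AD08} for
width, and Kraj\'{\i}\v{c}ek~\cite{Kra95} for regularity. Our Prover
walks down the decomposition and always enters a subtree that still
contains a contradiction. It never returns, so passing a join node
requires no inference.

\paragraph{Remembering one true literal.}
For (2) and (3), the Prover finds a true literal in each clause that
enters the bag, and remembers one literal per vertex of the bag. In
effect, a clause becomes a variable whose values are its literals. This
is a variant of the known encodings of SAT as a binary constraint
problem~\cite{Wal00}, combined with the usual tree decomposition argument
for such problems~\cite{DP89}. The resulting clauses resemble the
expansions in~\cite{CL26}.

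\paragraph{Substituting subclauses.}
For (1), we split the clauses in the manner of~\cite{SS10CSP,Fur12},
apply the first strategy, and replace each new variable by the subclause
it stands for, as in Atserias and Bonet~\cite{AB04}. Cai and Li mention
these two ingredients as their motivation. The general translation loses
a factor $k$, but this loss does not occur for the split formula.

\paragraph{Remembering the unsatisfied clauses.}
For (4), the Prover examines at once those literals of a new clause that
its chosen path will miss, and reads the others along the path. It keeps
an answer as long as the variable occurs in an unsatisfied clause
assigned to the current subtree. This is a form of
caching~\cite{BDP03,BIPS10}. Cal\`i and Razgon~\cite{CR} also use
top-down read-once programs, and point out that resolution may discard
one of two variable-disjoint subformulas. Two features of our count have
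counterparts in~\cite{CL26}: recording a run of false literals followed
by a true one, and charging clause weights to three bags.

\section{Preliminaries}

\subsection{Resolution-based proof systems}

Clauses and terms are sets of literals, a CNF formula is a set of
clauses, and a DNF is a set of terms. As in~\cite{CL26}, formulas have no
empty or tautological clauses. An \emph{assignment} is a set of literals
without a complementary pair, so it may be partial. It \emph{satisfies} a
clause if it contains one of its literals, and \emph{falsifies} the
clause if it contains the negations of all of them. For a clause $a$, we
write $\neg a$ for the term $\bigwedge_{\ell\in a}\neg\ell$.

A \emph{resolution refutation} of $F$ derives the empty clause from the
clauses of $F$ by weakening and by the rule
$C\lor x,\ D\lor\neg x\vdash C\lor D$. Its \emph{length} is its number of
lines, and its \emph{width} is the largest size of a line. It is
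\emph{regular} if no path in its proof DAG resolves on a variable twice.

The lines of \emph{$k$-DNF resolution} are DNFs whose terms have at most
$k$ literals; a clause is read as a DNF of one-literal terms. The system
has the axioms $x\lor\neg x$, weakening, $\land$-elimination, and the
rules
\[
\frac{D_1\lor A\qquad D_2\lor B}{D_1\lor D_2\lor(A\land B)}
\ \ (\land\text{-introduction}),
\qquad
\frac{D_1\lor a\qquad D_2\lor\neg a}{D_1\lor D_2}\ \ (\text{cut}),
\]
where $A,B$ are terms and $a$ is a nonempty clause.

From now on, $F,n,m,k$ are as in Theorem~\ref{thm:main}, and logarithms
are binary.

\subsection{Graph representations and tree decompositions}

The \emph{incidence graph} $G^*(F)$ joins each clause of $F$ to the
variables occurring in it. A \emph{tree decomposition} $(T,\chi)$ of
$G^*(F)$ gives each node $t$ of a tree $T$ a \emph{bag} $\chi(t)$ of
vertices. Every edge must lie in some bag, and the nodes whose bags
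contain a vertex $v$ must form a nonempty subtree $T(v)$. The
\emph{width} is the largest bag size minus one, and $\tw(F)$ is the least
possible width. Since $G^*(F)$ has an edge, $\tw(F)\ge1$.

A decomposition with a root $r$ is \emph{nice} if the root and the leaves
have empty bags and each non-leaf node is of one of three kinds. A
\emph{join node} has two children, both with the same bag as itself. An
\emph{introduce node} has one child, and its bag is the child's bag plus
one vertex. A \emph{forget node} has one child, and its bag is the
child's bag minus one vertex. Each vertex is forgotten at exactly one
node.

\begin{lemma}[{standard; see \cite[Lemma~7.4]{Cygan}}]\label{lem:nice}
A tree decomposition of $G^*(F)$ of width $w$ can be turned into a nice
one with $O(w(n+m))$ nodes, each of whose bags is contained in an
original bag.
\end{lemma}

Indeed, contracting tree edges between nested bags leaves at most $n+m$
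nodes. One then makes the tree binary by copying bags, adds an empty root
and empty leaves, and passes between adjacent bags through their
intersection, one vertex at a time.

Let $T_t$ be the subtree rooted at $t$, let $V_t$ be the union of its
bags, and let $\tp(v)$ be the root of $T(v)$. A node counts as its own
ancestor. Since each $T(v)$ is connected, we have two separation
properties.
\begin{enumerate}
\item[(S1)] If $v\in V_t\setminus\chi(t)$, then $T(v)\subseteq T_s$ for
one child $s$ of $t$. In particular, $v$ and all its neighbours lie in
$V_s$.
\item[(S2)] If $v\in V_t$ lies in the bag of an ancestor of $t$, then
$v\in\chi(t)$.
\end{enumerate}

\section{Preparations for the constructions}

\subsection{Weighted incidence treewidth}\label{sec:weighted}

We recall the two parameters of~\cite{CL26}. In both, variables have
weight $1$, and the weighted width of a decomposition is the largest
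total weight of a bag minus one.

Giving each clause $c$ the weight $\max\{\log|c|,1\}$ and minimizing over
all tree decompositions defines $\twl(F)$.

For the second parameter, take a nice decomposition and a
\emph{clause-path family} $(P_c)_{c\in F}$, in which each $P_c$ is empty
or is a path from $\tp(c)$ down to a leaf of $T(c)$. We call a variable
of $c$ \emph{remote for $c$} if it lies in no bag on $P_c$, and let
$\rho(c)$ be the number of such variables. The clause $c$ has weight $1$
in the bags on $P_c$, and weight $\max\{\log(\rho(c)+1),1\}$ in its other
bags. Minimizing the resulting \emph{partially log-weighted width} over
all nice decompositions and clause-path families defines $\twp(F)$.

\begin{lemma}\label{lem:weight}
Suppose that the partially log-weighted width is at most $w$. For a node
$t$, let $R_t$ be the set of clauses in $\chi(t)$ that have a remote
variable in $V_t\setminus\chi(t)$. Then
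$\prod_{c\in R_t}(\rho(c)+1)\le 2^{3(w+1)}$.
\end{lemma}

\begin{proof}
Consider $t$ and, if $T_t$ has a join node, the two children of its
topmost join node $j$. It suffices to show that every $c\in R_t$ has
weight at least $\log(\rho(c)+1)$ in the bag of one of these three nodes.
This is clear if $t\notin P_c$, so let $t\in P_c$. By (S1), some bag in
$T_t$ contains $c$ together with a variable remote for $c$, and this bag
is not on $P_c$. As $P_c$ ends at a leaf of $T(c)$, the tree $T(c)$ must
branch inside $T_t$. Hence $j$ exists and $c\in\chi(j)$. So $c$ lies in
the bags of both children of $j$, and $P_c$ misses one of them.
\end{proof}

\subsection{Prover strategies}

A \emph{strategy} for $F$ is a finite DAG whose sinks are clauses of $F$
and whose other vertices are called \emph{positions}. A position $p$ has
an assignment $\mu_p$, its \emph{memory}, and queries a variable $x$ not
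assigned by $\mu_p$. For each answer $\ell\in\{x,\neg x\}$, an edge leads
from $p$ either to a position with memory contained in
$\mu_p\cup\{\ell\}$, or to a clause falsified by $\mu_p\cup\{\ell\}$. The
starting position has empty memory. When we describe a strategy by the
moves of a Prover, only the moments at which it makes a query are
positions. The following lemma is well known~\cite{Kra95,Pud00}.

\begin{lemma}\label{lem:game}
A strategy with $S$ positions yields a resolution refutation without
weakening, of length at most $S+m$ and width at most
$\max\{k,\max_p|\mu_p|\}$. It is regular if no path of the strategy
queries a variable twice.
\end{lemma}

\begin{proof}
Each sink is an initial line. Working backwards, we attach to each
position $p$ a line falsified by $\mu_p$. If $p$ queries $x$, the lines
of its successors are falsified by $\mu_p\cup\{x\}$ and
$\mu_p\cup\{\neg x\}$, respectively. If one of them is already falsified
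by $\mu_p$, reuse it. Otherwise take their resolvent on $x$. The starting
position receives the empty clause. The resolution steps on a path of the
proof come from distinct positions on a path of the strategy, which gives
the last claim.
\end{proof}

\section{General resolution upper bounds}

\subsection{One literal per vertex}

Put $L(x)=\{x,\neg x\}$ for a variable $x$, and $L(c)=c$ for a clause
$c$.

\begin{theorem}\label{thm:label}
Suppose that $G^*(F)$ has a tree decomposition of width $w$ with
$\prod_{v\in\chi(t)}|L(v)|\le\Lambda$ for every node $t$. Then $F$ has a
resolution refutation without weakening, of length at most
$(n+m)\Lambda+m$ and width at most $w+k$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:nice}, we may assume that the decomposition is nice. A
\emph{labelling} $f$ of a set of vertices picks a literal $f(v)\in L(v)$
for each of them. It is \emph{proper} if no two adjacent vertices have
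complementary labels. The whole graph has no proper labelling, since the
labels of the variables would satisfy $F$.

Call a labelling of $\chi(t)$ \emph{blocked at $t$} if its labels form an
assignment but it has no proper extension to $V_t$. The Prover walks down
$T$. When it arrives at $t$, its memory is the set of labels of a
labelling $f$ blocked at $t$. It starts at $r$ with the empty labelling.

\emph{Suppose that $t$ is not a forget node.} Then the restriction of $f$
to $\chi(s)$ is blocked at some child $s$. Otherwise, choose a proper
extension to $V_s$ for every child $s$. By (S1) and (S2), these
extensions and $f$ combine into a labelling of $V_t$. This labelling is
proper, because by (S1) every edge inside $V_t$ lies inside $\chi(t)$ or
inside some $V_s$. That is a contradiction. The Prover moves to such a
child $s$ and keeps only the labels of $\chi(s)$.

\emph{Suppose that $t$ forgets $v$ and has child $s$.} The Prover goes
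through $L(v)$ in a fixed order, querying each value that is not in its
memory, until it finds a true literal $\ell$. If there is none, then $v$
is a falsified clause and the Prover stops. Otherwise it extends $f$ by
$f(v)=\ell$, erases everything but the labels, and moves to $s$. The
extended labelling is blocked at $s$, since $V_s=V_t$.

Queries occur only at the $n+m$ forget nodes. A position at such a node
is determined by $f$ and the literal of $L(v)$ under examination. As
$\chi(t)\cup\{v\}$ is a bag, there are at most $\Lambda$ such pairs. The
memory consists of at most $|\chi(t)|\le w$ labels and at most $k$
further answers. Now apply Lemma~\ref{lem:game}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (3)]
A decomposition attaining $\twl(F)$ has width at most $\twl(F)$, and we
may take $\Lambda=2^{\twl(F)+1}$. This gives (2). For (3) with $k\ge2$,
use a decomposition of width $\tw(F)$ and $\Lambda=k^{\tw(F)+1}$. If
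$k=1$, then $F$ contains two complementary unit clauses, which give a
refutation of length $3\le n+m$ and width $1$.
\end{proof}

\subsection{From resolution to \texorpdfstring{$k$}{k}-DNF resolution}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Take a nice decomposition of width $w=\tw(F)$ with $O(w(n+m))$ nodes. For
a clause $c\in\chi(t)$, let $c_t$ and $b_{c,t}$ consist of the literals
of $c$ whose variables lie in $V_t$ and in $\chi(t)$, respectively.
Introduce a new variable $y_{c,t}$ whenever $c\in\chi(t)$ and
$c_t\ne\emptyset$. We have $c_{\tp(c)}=c$, and (S1) and (S2) give
\begin{equation}\label{eq:split}
c_t=b_{c,t}\cup\bigcup_s c_s,
\end{equation}
where $s$ ranges over the children of $t$ for which $y_{c,s}$ exists. Let
$F'$ consist of the unit clauses $y_{c,\tp(c)}$ and, for each new
variable $y_{c,t}$, the clause
\begin{equation}\label{eq:def}
\neg y_{c,t}\lor b_{c,t}\lor\bigvee_s y_{c,s}.
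\end{equation}
By induction from the leaves, $F'$ implies $\neg y_{c,t}\lor c_t$. So it
implies $F$ and is unsatisfiable.

In each bag $\chi(t)$, replace the clauses by all variables $y_{c,u}$
such that $u$ is $t$ or a child of $t$. The new bags have at most
$3(w+1)$ variables, and each clause of $F'$ has all its variables in one
of them. For each clause of $F'$, attach to such a bag a new leaf holding
that bag and the clause. This is a tree decomposition of $G^*(F')$ with
$\Lambda=3(w+1)2^{3(w+1)}$. Since $F'$ has $O(w^2(n+m))$ variables and
clauses, Theorem~\ref{thm:label} refutes it in length $(n+m)2^{O(w)}$.

In this refutation, replace every literal $y_{c,t}$ by the clause $c_t$,
and every literal $\neg y_{c,t}$ by the term $\neg c_t$. All lines become
$k$-DNFs. Each resolution step becomes a cut, followed by a weakening if
a term that was cut also occurs in a side formula. The unit clauses
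$y_{c,\tp(c)}$ become the clauses of $F$. By~\eqref{eq:split}, the
clause~\eqref{eq:def} becomes $c_t\lor\neg c_t$.

It remains to derive the lines $c_t\lor\neg c_t$, which we do from the
leaves upwards. For subclauses $a,b$ of $c$, one $\land$-introduction
derives $(a\cup b)\lor\neg(a\cup b)$ from $a\lor\neg a$ and
$b\lor\neg b$. So by~\eqref{eq:split}, the line $c_t\lor\neg c_t$ follows
in $O(w)$ steps from the lines $c_s\lor\neg c_s$ and the axioms
$\ell\lor\neg\ell$ with $\ell\in b_{c,t}$. The total length remains
$(n+m)2^{O(w)}$.
\end{proof}

\section{Regular resolution upper bounds}

Fix a nice decomposition and a clause-path family of partially
log-weighted width $w=\twp(F)$. Every bag has at most $w+1$ vertices. We
may assume that each $P_c$ is nonempty, since replacing an empty path by
a nonempty one increases no weight. Let $h(c)$ be the lower end of $P_c$,
and put
\[
F_t=\{c\in F: h(c)\in T_t\}.
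\]

The Prover again walks down from $r$. Let $t$ be its current node, and
let $\sigma$ be the set of all answers received so far. A clause is
\emph{live} if it belongs to $F_t$ and is not satisfied by $\sigma$. A
variable is \emph{open} if it occurs in a live clause and is not assigned
by $\sigma$. During a play, the sets of live clauses and of open
variables can only shrink. The Prover maintains the invariant
\begin{equation}\label{eq:inv}
\text{no extension of $\sigma$ satisfies $F_t$.}
\end{equation}
It follows the first applicable rule below, breaking ties by fixed orders
of the variables, clauses and nodes.
\begin{enumerate}
\item[(R1)] If $\sigma$ falsifies a live clause, stop.
\item[(R2)] If $\chi(t)$ contains an open variable, query it.
\item[(R3)] If a live clause $c\in\chi(t)$ has an open remote variable,
query the first such variable of $c$. We call this a \emph{query for
$c$}.
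\item[(R4)] Move to a child of $t$ at which~\eqref{eq:inv} holds.
\end{enumerate}
No variable is queried twice. The invariant holds initially, as $F_r=F$,
and queries preserve it. We first check that (R4) can always be carried
out.

\begin{lemma}\label{lem:descend}
Suppose that none of (R1)--(R3) applies at $t$. Then every live clause
belongs to $F_s$ for a child $s$ of $t$, and its open variables lie in
$V_s\setminus\chi(t)$. Consequently, \eqref{eq:inv} holds at some child
of $t$.
\end{lemma}

\begin{proof}
A live clause $c$ is neither satisfied nor falsified, so it has an open
variable. Let $x$ be any such variable. By (R2), applied at $t$ and at
the earlier nodes of the walk, $x$ lies in no bag of an ancestor of $t$.

If $c\notin\chi(t)$, then by (S1) a single subtree $T_s$ contains both
$h(c)$ and a bag containing $x$. If $c\in\chi(t)$, then $x$ is not remote
for $c$, since (R3) does not apply. So $x\in\chi(u)$ for some $u\in P_c$.
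Both $u$ and $t$ are ancestors of $h(c)$, but $u$ is not an ancestor of
$t$. Hence $u$ and $h(c)$ lie in $T_s$ for the same child $s$. This
proves the first claim.

The live clauses are thus divided among the children, and by (S1)
different parts share no open variable. If each part could be satisfied
by extending $\sigma$, then so could $F_t$.
\end{proof}

Let $H$ be the set of live clauses. The Prover's memory will be the
restriction $\mu$ of $\sigma$ to the set $\var(H)$ of variables occurring
in $H$.

\begin{lemma}\label{lem:count}
For each node $t$, at most $2^{8(w+1)}$ pairs $(H,\mu)$ occur at $t$ over
all plays.
\end{lemma}

\begin{proof}
The pair $(H,\mu)$ is determined by $H\cap\chi(t)$ and the restriction of
$\sigma$ to $V_t$. Indeed, a clause of $F_t\setminus\chi(t)$ has all its
variables in $V_t$ by (S1), so this restriction tells whether it is live.
Moreover, all open variables lie in $V_t$; for $t\neq r$ this is
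Lemma~\ref{lem:descend} at the parent of $t$. So every variable of
$\var(H)\setminus V_t$ is assigned, and it must have the value that
falsifies its literals in $H$.

There are at most $3^{w+1}$ choices for $H\cap\chi(t)$ together with the
restriction of $\sigma$ to $\chi(t)$. It remains to describe $\sigma$ on
$V_t\setminus\chi(t)$. By (S2), an assigned variable in this set was not
queried under (R2). So it was queried for a clause $c$ in the bag of an
ancestor of $t$. Then $c\in V_t$ by (S1) and $c\in\chi(t)$ by (S2). Thus
$c$ belongs to the set $R_t$ of Lemma~\ref{lem:weight}.

For each $c\in R_t$, record the last query made for $c$ and its answer,
or record that there was none. This leaves at most
$2\rho(c)+1\le(\rho(c)+1)^2$ possibilities. When that query was made, $c$
was live, so all its earlier remote variables had been assigned the
values falsifying their literals in $c$. The record therefore determines
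$\sigma$ on an initial segment of the remote variables of $c$, and this
segment contains every variable queried for $c$. Hence the records
together determine which variables of $V_t\setminus\chi(t)$ are assigned,
and their values. By Lemma~\ref{lem:weight}, the number of pairs is at
most $3^{w+1}2^{6(w+1)}\le2^{8(w+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
The Prover's move depends only on the triple $(t,H,\mu)$. In particular,
\eqref{eq:inv} holds at a child $s$ exactly when no extension of $\mu$
satisfies $H\cap F_s$. The next triple is determined as well. An answer
$\ell$ is added to $\mu$ and removes from $H$ the clauses containing
$\ell$, while a move to $s$ replaces $H$ by $H\cap F_s$. In both cases
$\mu$ is then restricted to the new set $\var(H)$.

So the triples at which a query is made form the positions of a strategy
with memory $\mu$. It is acyclic because each query reduces the number of
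open variables. Every path is part of a play, so no path queries a
variable twice.

If $v$ lies in the bags of both $t$ and its parent, then (R2) and (R3)
were exhausted for $v$ at the parent. Queries therefore occur only at the
$n+m$ nodes $\tp(v)$, however large $T$ is. Lemmas~\ref{lem:game}
and~\ref{lem:count} now give a regular refutation of length at most
$(n+m)2^{8(w+1)}+m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
Apply Lemma~\ref{lem:nice} to a decomposition attaining $\twl(F)$, and
let all paths be empty. Since $\log(|c|+1)\le2\max\{\log|c|,1\}$, we get
$\twp(F)+1\le2(\twl(F)+1)$. If $k\ge2$, every weight in the definition of
$\twl(F)$ is at most $\log k$, so $\twl(F)+1\le(\tw(F)+1)\log k$. Both
bounds now follow from Theorem~\ref{thm:main}(4).
\end{proof}

\section{Conclusion and future directions}

Two top-down strategies and a substitution give both main theorems of Cai
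and Li, as well as regular refutations for partially log-weighted
incidence treewidth. The question for unweighted incidence treewidth
remains open. In both strategies, the excess over $2^{O(w)}$ positions at
a bag of size $w$ comes from recording where the examination of each
clause stopped. A positive answer along these lines would have to avoid
this record.

The first strategy has small width because it erases false literals,
whereas the second is regular because it keeps them while they matter. We
do not know whether regularity can be achieved together with the length
and width bounds of Theorem~\ref{thm:main}(3).

\end{document}
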